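\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tp}{^{\mathsf T}}

\title{Tournaments and existentially closed graphs\\ from trace arrays over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{The subject of this paper} is the explicit construction of small tournaments and graphs with extension properties. A tournament has \emph{Sch\"utte's property $S_k$} if any $k$ of its vertices are beaten by a common vertex. Erd\H{o}s proved in 1963 that such tournaments exist on $O(k^22^k)$ vertices, whereas the explicit examples given by Graham and Spencer in 1971 have about $k^24^k$ vertices.

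We close the exponential gap by constructing tournaments with property $S_k$ on $2^kk^{O(\log k)}$ vertices, in which every arc can be computed in time polynomial in $k$. The construction is a vertical concatenation of arrays of finite field traces, arranged so that the resulting array is symmetric.

We then use these tournaments to construct $k$-existentially closed graphs on $2^{3k/2}k^{O(\log k)}$ vertices. This is exponentially smaller than the order $k^24^k$ that is known to suffice for Paley graphs.
\end{abstract}

\section{Introduction}

\textsc{This paper deals with} a question that goes back to the early days of the probabilistic method. Sch\"utte asked whether, for every $k$, there is a tournament in which any $k$ players all lose to some other player. Erd\H{o}s \cite{Er} showed that a random tournament on $O(k^22^k)$ vertices has this property, and that the factor $2^k$ is necessary. His proof gives no example. Graham and Spencer \cite{GS} found examples using quadratic residues, but these have about $k^24^k$ vertices. The two results have become a standard illustration of the difference between random and explicit constructions \cite{AS}.

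The same gap occurs for \emph{$k$-existentially closed graphs}, in which any $k$ vertices can be joined to a further vertex in every possible way. In both cases the known argument is a character sum estimate. It has an error term of order at least $\sqrt N$ against a main term $N/2^k$, where $N$ is the number of vertices, and so it needs $N>4^k$. We address the following two problems:
\begin{enumerate}
\item construct explicit tournaments with Sch\"utte's property on $2^{(1+o(1))k}$ vertices, and
\item construct explicit $k$-existentially closed graphs on $b^k$ vertices for some $b<4$.
\end{enumerate}

Our starting point is the approach to covering arrays in the thesis of Tzanakis \cite{Tz}, which builds on work of Raaphorst, Moura and Stevens \cite{RMS}. In an array of finite field traces, a set of columns contains every tuple precisely when the associated field elements are linearly independent. One then concatenates several such arrays vertically, so that every set of columns is independent in at least one of them. Coverage is thus decided by linear algebra, with no error term.

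Two obstacles arise when this idea is applied to tournaments. First, rows and columns are now the same objects, so the concatenated array has to be symmetric; the same difficulty is noted in \cite{BBC} for graphs. Second, the rows of each array form an affine space, so symmetry forces dependent sets of columns that no concatenation can remove. We overcome the first obstacle with a Cauchy kernel. For the second, we arrange that every dependence involves an even number of vertices from each array. Such a dependence never conflicts with the requirement of beating all of those vertices.

The main contributions are as follows.
\begin{itemize}
\item We give a closed formula for a tournament with property $S_k$ on $2^{k+O(\sqrt{k\log k})}$ vertices (Theorem~\ref{thm:closed}). By deleting vertices from a similar tournament we reach $2^kk^{O(\log k)}$ vertices (Theorem~\ref{thm:main}). This solves the first problem.
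\item We construct $k$-existentially closed graphs and tournaments on $2^{3k/2}k^{O(\log k)}$ vertices (Theorem~\ref{thm:ec}). This solves the second problem, although it does not reach the probabilistic bound.
\end{itemize}

Section~\ref{sec:prelim} contains the background and an overview of previous work. In Section~\ref{sec:arrays} we define our arrays and study their properties. Sections~\ref{sec:tour} and~\ref{sec:ec} are devoted to the two problems. In Section~\ref{sec:eval} we evaluate the results, and in Section~\ref{sec:future} we list some open questions.

\section{Preliminaries}\label{sec:prelim}

\textsc{In this section we collect} the facts that we need. Logarithms have base $2$, and $[a,b]=\{a,a+1,\dots,b\}$. We assume throughout that $k\ge2$.

\subsection{Finite fields}

For a finite field $K$ of characteristic $2$, we denote by $\Tr$ the trace from $K$ to $\F_2$. The following facts are standard; see \cite[Chapters 2 and 3]{LN} for the first two.

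\begin{lemma}[Linear algebra in characteristic $2$]\label{lem:basic}\leavevmode
\begin{enumerate}
\item The form $(u_0,\dots,u_{t-1})\mapsto\Tr(\sum_a u_ar_a)$ on $K^t$ is zero if and only if all $r_a$ are zero.
\item Elements $z_1,\dots,z_r$ of a field of characteristic $2$ are linearly independent over $\F_2$ if and only if the Moore determinant $\det(z_j^{2^m})$, $m\in[0,r-1]$, $j\in[1,r]$, is nonzero.
\item A linear system over $\F_2$ is solvable if and only if, whenever some of its left-hand sides sum to the zero form, the corresponding right-hand sides sum to zero.
\end{enumerate}
\end{lemma}

The field with $2^m$ elements can be constructed deterministically in time polynomial in $m$ \cite{Sh}.

\subsection{Tournaments and existentially closed graphs}

\begin{definition}[Extension properties]
A tournament has \emph{property $S_k$} if, for every set $T$ of at most $k$ vertices, some vertex outside $T$ beats all vertices of $T$. A graph is \emph{$k$-existentially closed} ($k$-e.c.) if, for every such $T$ and every $T'\subseteq T$, some vertex outside $T$ has exactly $T'$ as its set of neighbours in $T$. A \emph{$k$-e.c.\ tournament} is defined in the same way, with out-neighbours in place of neighbours.
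\end{definition}

A tournament has property $S_k$ exactly when its domination number exceeds $k$. We call a construction on $N$ vertices \emph{explicit} if it can be written down deterministically in time polynomial in $N$. It is \emph{strongly explicit} if the relation between two given vertices can be computed in time polynomial in $\log N$. A direct check of either property inspects about $N^k$ tuples, so a search does not give an explicit construction.

\subsection{Current state of research}

\subsubsection*{Bounds}
The least order of a tournament with property $S_k$ is at most $(\ln2+o(1))k^22^k$ \cite{Er} and at least $(k+2)2^{k-1}-1$ \cite{SS}. Random graphs give $k$-e.c.\ graphs of order $O(k^22^k)$, and such a graph clearly has more than $2^k$ vertices.

\subsubsection*{Explicit constructions}
Graham and Spencer \cite{GS} prove that the Paley tournament of prime order $p>k^22^{2k-2}$ has property $S_k$. Paley graphs above the same threshold are $k$-e.c.\ \cite{BEH,BT}. Other constructions appear in \cite{BGHT,Ty} for tournaments and in \cite{BR,CS} for graphs; see \cite{Bo} for a survey. To the best of our knowledge, none of them improves on the factor $4^k$. When no symmetry is required, Naor, Schulman and Srinivasan \cite{NSS} construct binary covering arrays of strength $k$ with $n$ columns and $2^kk^{O(\log k)}\log n$ rows.

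\subsubsection*{Rank-preserving maps}
Families of linear maps, one of which is injective on any given subspace, are studied in \cite{GR,GK} and more recently in \cite{CDG,GRSZ}. Lemma~\ref{lem:runs} below combines the folding of Guruswami and Rudra \cite{GuRu} with the codes of Parvaresh and Vardy \cite{PV}, used as lossless condensers as in \cite{GUV} and in their linear form as in \cite{Ch}. We need a version in which the maps are plain evaluations of polynomials. Results of the type of Proposition~\ref{prop:family} are known from the theory of linear extractors \cite{Ch,RRV}; we include a proof because it follows quickly from that lemma.

\section{Symmetric trace arrays and their properties}\label{sec:arrays}

\textsc{Our arrays are built} from evaluations of rational functions along short sequences of field elements. We study these sequences first.

\subsection{Runs}

Let $q=2^g$, let $c\ge2$, and let $d$ be a positive multiple of $c$. We set
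\[
Q=q^c,\qquad K=\F_{q^d},\qquad h=g(c-1),\qquad H=2^h,
\]
so that $\F_q\subseteq\F_Q\subseteq K$ and $Q=qH$. Let $\gamma$ be a primitive element of $\F_q$, and let $\delta=\gamma^{c-1}$.

\begin{definition}[Run of an element]
The \emph{run} of $\alpha\in\F_Q$ is the sequence $\alpha_a=\delta^a\alpha^{q^a}$, $a\ge0$.
\end{definition}

\begin{lemma}[Evaluation on a run is almost always injective]\label{lem:runs}
Let $t,D$ be positive integers with $dD\le q-1$. Let $W\subseteq K[X]$ be an $\F_2$-space of polynomials of degree less than $D$, with $\dim_{\F_2}W\le th$. Then there are fewer than $tHD$ elements $\alpha\in\F_Q$ for which some nonzero $f\in W$ vanishes at all of $\alpha_0,\dots,\alpha_{t-1}$.
\end{lemma}

\begin{proof}
Choose $\xi$ in the algebraic closure of $K$ with $\xi^{q-1}=\gamma$. Then $\xi^{q^j}=\gamma^j\xi$ for all $j\geq 0$. If $\xi$ has degree $m$ over $K$, then $\gamma^{dm}=1$, so $m\ge(q-1)/d\ge D$. Hence no nonzero member of $W$ vanishes at $\xi$.

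We have $\xi^{H^a}=\delta^a\xi$. Since $qH=Q$ and $\delta\in\F_q$, we also have $\alpha_a^{H^a}=\delta^a\alpha$ for $\alpha\in\F_Q$. For $f=\sum_if_iX^i$, we define $f^{[a]}=\sum_if_i^{H^a}\delta^{ai}X^i$. It follows that
\begin{equation}\label{eq:twist}
f^{[a]}(\xi)=f(\xi)^{H^a},\qquad f^{[a]}(\alpha)=f(\alpha_a)^{H^a}\quad(\alpha\in\F_Q).
\end{equation}

We may assume that $W\ne0$. Let $w_1,\dots,w_r$ be a basis of $W$. We write each $m\in[0,r-1]$ as $m=ah+e$ with $e\in[0,h-1]$, so that $a\le t-1$. Let $M(X)$ be the $r\times r$ matrix whose $(m,j)$ entry is $(w_j^{[a]})^{2^e}$. By \eqref{eq:twist}, the $(m,j)$ entry of $M(\xi)$ is $w_j(\xi)^{2^m}$. The elements $w_j(\xi)$ are independent over $\F_2$, so $\det M(\xi)\ne0$ by Lemma~\ref{lem:basic}. Therefore $\det M(X)$ is a nonzero polynomial, and its degree is at most
\[
t\,(1+2+\dots+2^{h-1})(D-1)<tHD.
\]
Suppose that a nonzero $f=\sum_jz_jw_j$, with $z_j\in\F_2$, vanishes at $\alpha_0,\dots,\alpha_{t-1}$. By \eqref{eq:twist}, entry $m$ of $M(\alpha)z$ is $f(\alpha_a)^{2^m}=0$. Thus $\alpha$ is a root of $\det M(X)$.
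\end{proof}

\begin{lemma}[Many disjoint runs]\label{lem:disjoint}
Let $s,L$ be positive integers with $c^2(s+1)L\le q-1$. Let $\Nm$ be the norm from $\F_Q$ to $\F_q$, let $\eta=\delta^c$, and let
\[
\Gamma=\{\alpha\in\F_Q^\times\mid \Nm(\alpha)=\eta^{(s+1)j}\text{ for some }j\in[0,L-1]\}.
\]
Then $|\Gamma|>LH$, and the elements $\alpha_a$, for $\alpha\in\Gamma$ and $a\in[0,s]$, are pairwise distinct.
\end{lemma}

\begin{proof}
The order of $\eta=\gamma^{c(c-1)}$ is at least $(q-1)/c^2\ge(s+1)L$. Every nonzero norm is attained $(Q-1)/(q-1)>H$ times, which gives the first claim. If $\Nm(\alpha)=\eta^{(s+1)j}$, then $\Nm(\alpha_a)=\eta^{a+(s+1)j}$. Hence $\alpha_a$ determines $a$. It then determines $\alpha$, because $\alpha\mapsto\alpha_a$ is a permutation of $\F_Q$.
\end{proof}

\subsection{The arrays}

In this subsection $q$ is the least power of $2$ exceeding $48k^6$, so that $g=O(\log k)$. We call $(c,d,t,s)$ \emph{admissible} if
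\[
2\le c\le k+1,\qquad c\mid d,\quad d\le4k,\qquad k/h\le t\le k,\qquad t\le s\le 2k.
\]
We set $D=k(s+1)\le3k^2$ and $L=tD+k\le4k^3$. Then $dD\le q-1$ and $c^2(s+1)L\le48k^6\le q-1$, so both lemmas apply. Let $\Lambda\subseteq K$ be a nonempty set whose elements lie in distinct additive cosets of $\F_Q$.

\begin{definition}[Classes, points and the symmetric trace array]\label{def:array}
A \emph{class} is a pair $C=(\lambda,\alpha)\in\Lambda\times\Gamma$. Its \emph{label} is $\lambda$, and its \emph{nodes} are $p_a(C)=\lambda+\alpha_a$, $a\in[0,s]$. A \emph{point} of $C$ is a pair $(C,u)$ with $u=(u_0,\dots,u_{s-1})\in K^s$; we always put $u_s=1$. For points $x=(C,u)$ and $y=(C',v)$ of different classes, we define
\[
S(x,y)=\Tr\left(\sum_{a=0}^s\sum_{b=0}^s\frac{u_av_b}{p_a(C)+p_b(C')}\right).
\]
\end{definition}

All nodes are distinct by Lemma~\ref{lem:disjoint}, so the denominators are nonzero. Clearly $S(x,y)=S(y,x)$. We associate with $y=(C',v)$ the rational function
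\[
R_y(X)=\sum_{b=0}^s\frac{v_b}{X+p_b(C')},
\]
so that
\begin{equation}\label{eq:S}
S(x,y)=\ell_{C,y}(u)+\Tr\left(\sum_{a=t}^su_aR_y(p_a(C))\right),\qquad
\ell_{C,y}(u)=\Tr\left(\sum_{a=0}^{t-1}u_aR_y(p_a(C))\right).
\end{equation}
Thus the rows that belong to one class form an array whose columns are affine functions of $u$, and $S$ is the vertical concatenation of these arrays. The next result says that one of them has no dependences except the unavoidable ones.

\begin{proposition}[Some class has only unavoidable dependences]\label{prop:key}
Let $T$ be a set of at most $k$ points, and let $\lambda\in\Lambda$. There is a class $C$ with label $\lambda$ that contains no point of $T$ and has the following property. If $T'\subseteq T$ and $\sum_{y\in T'}\ell_{C,y}=0$, then $\sum_{y\in T'}R_y=0$, and for every class $C'$ we have
\begin{equation}\label{eq:even}
\sum_{(C',v)\in T'}(v_0,\dots,v_{s-1},1)=0.
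\end{equation}
In particular, $T'$ has an even number of points in every class.
\end{proposition}

\begin{proof}
Let $P(X)=\prod(X+p)$, where $p$ runs over the nodes of the classes that meet $T$. Then $\deg P\le D$, and for $y\in T$,
\[
f_y(X)=P(X+\lambda)R_y(X+\lambda)
\]
is a polynomial of degree less than $D$. The $\F_2$-span $W$ of these polynomials has dimension at most $k\le th$. Lemma~\ref{lem:runs} excludes fewer than $tHD$ values of $\alpha$, and at most $k$ classes meet $T$. Since $|\Gamma|>LH\ge tHD+k$, there is $\alpha\in\Gamma$ that is not excluded and for which $C=(\lambda,\alpha)$ does not meet $T$.

Suppose that $\sum_{y\in T'}\ell_{C,y}=0$, and put $R=\sum_{y\in T'}R_y$. By Lemma~\ref{lem:basic}, $R(\lambda+\alpha_a)=0$ for $a\in[0,t-1]$. Therefore $\sum_{y\in T'}f_y\in W$ vanishes at $\alpha_0,\dots,\alpha_{t-1}$, and so it is zero. Hence $R=0$. The nodes are distinct, so the residues of $R$ at the nodes of $C'$ are the coordinates of the sum in \eqref{eq:even}.
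\end{proof}

\subsection{Deleting rows}

The dimension of a class is somewhat larger than $k$. We now construct a small subset of a class that still meets every affine subspace of codimension $k$.

\begin{proposition}[Rank-preserving families]\label{prop:family}
For $1\le r\le n$ there is a family $\A(n,r)$ of binary $r\times n$ matrices such that every $r$-dimensional subspace of $\F_2^n$ is mapped injectively by some member. The members are indexed by strings of $O(\log^2(2n))$ bits, and each can be computed from its index in time polynomial in $n$.
\end{proposition}

\begin{proof}
In this proof $q=2^g$ is the least power of $2$ exceeding $6n^2$, and $c=d=3$, so that $h=2g$. We construct $\A(n',r')$ recursively for $1\le r'\le n$ and $r'\le n'\le2n$.

We identify $\F_2^{n'}$ with the binary polynomials of degree less than $D=n'$. Let $t=\lceil r'/(2g)\rceil$ and $m=3gt$, so that $r'<m\le 3r'/2+3g$. For $\alpha\in\F_Q$, consider the linear map
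\[
\varphi_\alpha:\F_2^{n'}\longrightarrow\F_Q^t\cong\F_2^m,\qquad f\mapsto(f(\alpha_0),\dots,f(\alpha_{t-1})).
\]
We have $3D\le q-1$ and $tHD\le2n^2H<Q$. By Lemma~\ref{lem:runs}, every $r'$-dimensional subspace is mapped injectively by some $\varphi_\alpha$. It therefore suffices to find a family with the required property for $(m,r')$, and to compose its members with all the $\varphi_\alpha$.

If $r'\le12g$, then $m\le21g$, and we take the projections onto all sets of $r'$ coordinates. If $r'>12g$, then $m-r'\le3r'/4$ and $m\le2n$, so we may use $\A(m,m-r')$. For each member $A$ of full rank, we take a matrix $A'$ whose rows are a basis of $\ker A$; for the other members we take $A'=0$. Let $W\subseteq\F_2^m$ have dimension $r'$. Some $A$ is injective on $W^\perp$, and so $\ker A\oplus W^\perp=\F_2^m$. Taking orthogonal complements gives $\ker A'\cap W=0$, as required.

The recursion has depth $O(\log(2n))$. Each level contributes $O(g)$ bits to the index and needs only Gaussian elimination and arithmetic in $\F_Q$.
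\end{proof}

\begin{corollary}[Small blocking sets]\label{cor:block}
For $0\le r\le n$, let $B(n,r)$ be the union of $\{0\}$ and the row spaces of the members of $\A(n,j)$, $1\le j\le r$. Then $|B(n,r)|\le2^{r+O(\log^2(2n))}$. Moreover, for every nonempty affine subspace $U\subseteq\F_2^n$ of codimension at most $r$, there is a surjective affine map $\pi:\F_2^n\to U$ such that $\pi(e)\in e+B(n,r)$ for all $e$. In particular, $B(n,r)$ meets $U$.
\end{corollary}

\begin{proof}
The size bound is immediate. If $U=\F_2^n$, we take the identity map. Otherwise, write $U=\{u\mid Mu=b\}$, where $M$ has $j\le r$ independent rows. Choose $A\in\A(n,j)$ that is injective on the row space of $M$. Then $MA\tp$ is invertible, and
\[
\pi(e)=e+A\tp(MA\tp)^{-1}(b+Me)
\]
maps $\F_2^n$ into $U$ and fixes $U$ pointwise. Finally, $\pi(0)\in U\cap B(n,r)$.
\end{proof}

\section{New tournaments with Sch\"utte's property}\label{sec:tour}

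\textsc{In this section we turn} the symmetric array into a tournament.

\subsection{Main results}

We take admissible parameters with $d=c$ and $s=t$, and we let $\Lambda=\{0\}$. Thus $K=\F_Q$, and the classes correspond to the elements of $\Gamma$. We order the classes lexicographically. For distinct classes, let $\varepsilon(C,C')=0$ if $C$ precedes $C'$, and $\varepsilon(C,C')=1$ otherwise.

\begin{definition}[Trace tournament]
The \emph{trace tournament} $\TT(c,t)$ has the points as its vertices. A point $x$ of $C$ beats a point $y$ of $C'\ne C$ if and only if $S(x,y)=\varepsilon(C,C')$. Inside a class, the lexicographically smaller point wins.
\end{definition}

This is a tournament, because $S$ is symmetric and $\varepsilon(C,C')+\varepsilon(C',C)=1$.

\begin{theorem}[A closed formula]\label{thm:closed}
Let $c=1+\lceil\sqrt{k/g}\,\rceil$ and $t=\lceil k/h\rceil$. Then $\TT(c,t)$ has property $S_k$ and has at most $2^{k+3\sqrt{kg}+4g}=2^{k+O(\sqrt{k\log k})}$ vertices.
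\end{theorem}

\begin{theorem}[Main theorem]\label{thm:main}
For every $k\ge2$ there is a strongly explicit tournament with property $S_k$ on at most $2^kk^{O(\log k)}$ vertices.
\end{theorem}

Every tournament on $N\geq 2$ vertices has a dominating set of size at most $\lceil\log N\rceil$, which can be found greedily. The result of Graham and Spencer gives explicit tournaments with domination number at least $(\frac12-o(1))\log N$. We obtain the optimal constant.

\begin{corollary}[Asymptotically largest domination number]
For every large $N$ there is an explicit tournament on $N$ vertices with domination number at least $\log N-O((\log\log N)^2)$.
\end{corollary}

\begin{proof}
Take the largest $k$ for which the bound in Theorem~\ref{thm:main} is at most $N$. Add vertices that lose to all the original ones until there are $N$ in total. This preserves property $S_k$.
\end{proof}

\subsection{First part of the proof: a class that beats a given set}

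\begin{proposition}\label{prop:beat}
Let $T$ be a set of at most $k$ vertices of $\TT(c,t)$. There is a class $C$, disjoint from $T$, with the following properties. For each $y\in T$, the condition that $(C,u)$ beats $y$ is an affine equation in $u$ over $\F_2$, and these equations have a common solution.
\end{proposition}

\begin{proof}
Let $C$ be given by Proposition~\ref{prop:key}, and let $C_y$ be the class of $y$. Since $s=t$ and $u_s=1$, equation \eqref{eq:S} shows that $(C,u)$ beats $y$ if and only if
\begin{equation}\label{eq:beat}
\ell_{C,y}(u)=\varepsilon(C,C_y)+\Tr\bigl(R_y(p_s(C))\bigr).
\end{equation}
Suppose that the left-hand sides for $y\in T'\subseteq T$ sum to zero. Then $T'$ has an even number of points in every class, so the terms $\varepsilon(C,C_y)$ sum to zero. Also $\sum_{y\in T'}R_y=0$, so the trace terms sum to zero. By Lemma~\ref{lem:basic}, the system \eqref{eq:beat} is solvable.
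\end{proof}

\subsection{Second part of the proof: the number of vertices}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The parameters are admissible, so property $S_k$ follows from Proposition~\ref{prop:beat}. There are at most $Q^{t+1}=2^{(t+1)(h+g)}$ vertices. We have $\sqrt{kg}\le h\le\sqrt{kg}+g$, $th\le k+h$ and $t\le\sqrt{k/g}+1$. Hence
\[
(t+1)(h+g)\le k+2h+(t+1)g\le k+3\sqrt{kg}+4g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use $\TT=\TT(2,k)$. It has at most $q^2=k^{O(1)}$ classes, and each class is a copy of $\F_2^n$ with $n=2gk$.

The vertices of our tournament are the tuples $(C,j,A,z)$, where $C$ is a class, $j\in[1,k]$, $A$ is the index of a member of $\A(n,j)$, and $z\in\F_2^j$. Such a tuple \emph{represents} the point $(C,A\tp z)$. Two tuples with different classes play as the points that they represent. Two tuples with the same class are ordered lexicographically. There are $2^{k+O(\log^2k)}$ tuples, and by Proposition~\ref{prop:family} every arc can be computed in time polynomial in $k$.

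Given at most $k$ tuples, we apply Proposition~\ref{prop:beat} to the points that they represent. In the resulting class $C$, the points that beat all of them form a nonempty affine subspace of codimension at most $k$. By Corollary~\ref{cor:block}, one of these points is represented by a tuple. This tuple beats all the given ones.
\end{proof}

\begin{example}[Trace tournaments are not $4$-e.c.\ on a class]\label{ex:four}
Let $y_1,\dots,y_4$ be distinct points of one class whose vectors sum to zero. Then $\sum_iS(x,y_i)=0$ for every $x$ outside that class. Hence such a vertex beats an even number of the $y_i$. This is harmless for property $S_k$, but it is the obstacle that we must deal with in the next section.
\end{example}

\section{New existentially closed graphs}\label{sec:ec}

\textsc{We now prescribe} arbitrary adjacencies.

\subsection{Main result and overview}

\begin{theorem}[Existentially closed graphs and tournaments]\label{thm:ec}
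For every $k\ge2$ there are an explicit $k$-e.c.\ graph and an explicit $k$-e.c.\ tournament on at most $2^{3k/2}k^{O(\log k)}$ vertices.
\end{theorem}

By Proposition~\ref{prop:key}, the array $S$ realizes every pattern on a set with at most three points in each class. To handle classes with more points, we let some classes \emph{control} others, in which case the adjacency is freely chosen by the controlling vertex. Deciding such a relation by an auxiliary tournament is an idea of Blass and Rossman \cite{BR}. The saving comes from the fact that at most $k/4$ classes need to be controlled. For the remaining classes it is enough not to be controlled by them.

\subsection{A preliminary result}

Let $\TT=\TT(2,k)$ and $n=2gk$, as above.

\begin{lemma}[Beating one set and half of another]\label{lem:half}
For $j\in[0,k]$ there is an explicit set $V_j$ of at most $2^{j+O(\log^2k)}$ vertices of $\TT$ with the following property. Let $Y$ and $Z$ be lists of vertices of $\TT$, possibly with repetitions, such that $|Y|\le j$ and $|Y|+|Z|\le k$. Then some vertex of $V_j$ beats all entries of $Y$ and all but at most $(|Z|+1)/2$ entries of $Z$.
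\end{lemma}

\begin{proof}
We use a small-bias space from \cite{AGHP}. Let $F$ be the smallest field of characteristic $2$ with at least $nk$ elements, and let $E$ be the multiset of the vectors $(\Tr(ab^i))_{i\in[0,n-1]}$, $a,b\in F$. A nonzero linear form takes the value $\Tr(af(b))$ on such a vector, for some nonzero polynomial $f$ of degree less than $n$. This is balanced in $a$ unless $f(b)=0$. Hence a nonconstant affine function takes each value on at most a fraction $\frac12+\frac1{2k}$ of $E$.

Let $V_j$ consist of the points $(C,u)$, where $C$ is any class and $u\in E+B(n,j)$. The size bound holds because $|E|=k^{O(1)}$. We apply Proposition~\ref{prop:beat} to the entries of $Y$ and $Z$ together, and obtain a class $C$. The points of $C$ that beat all of $Y$ form a nonempty affine subspace $U$ of codimension at most $j$. Let $\pi$ be the map given by Corollary~\ref{cor:block}, so that $(C,\pi(e))\in V_j$ for $e\in E$.

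For each entry $z$ of $Z$, the equation for beating $z$ holds at some point of $U$. It therefore either holds on all of $U$, or is given by an affine function that is nonconstant on $U$. Since $\pi$ is affine and onto $U$, in both cases $(C,\pi(e))$ fails to beat $z$ for at most a fraction $\frac12+\frac1{2k}$ of the $e\in E$. The average number of failures is thus at most $(|Z|+1)/2$.
\end{proof}

We define
\[
\Lambda_0=\bigcup_{j=0}^{\lfloor k/4\rfloor}V_j\times V_{\lceil k/2\rceil-j},
\qquad\text{so that}\qquad|\Lambda_0|\le2^{k/2+O(\log^2k)}.
\]
We say that $(a,b)\in\Lambda_0$ \emph{controls} $(a',b')\in\Lambda_0$ if $a$ beats $a'$ and $b$ beats $b'$ in $\TT$. No element controls itself, and no two elements control each other.

\begin{proposition}[Choice of a label]\label{prop:label}
Let $\mu_1,\dots,\mu_j,\nu_1,\dots,\nu_m\in\Lambda_0$, not necessarily distinct, where $4j+m\le k$. Then some $\lambda\in\Lambda_0$ controls every $\mu_i$ and is controlled by no $\nu_i$.
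\end{proposition}

\begin{proof}
By Lemma~\ref{lem:half}, some $a\in V_j$ beats the first coordinates of all the $\mu_i$, and those of all but at most
\[
\left\lfloor\frac{m+1}2\right\rfloor\le\left\lceil\frac k2\right\rceil-2j
\]
of the $\nu_i$. The second coordinates of the $\mu_i$ and of these exceptional $\nu_i$ form a list of length at most $\lceil k/2\rceil-j$. By the same lemma with $Z$ empty, some $b\in V_{\lceil k/2\rceil-j}$ beats all its entries. Then $\lambda=(a,b)$ controls every $\mu_i$, and it beats every $\nu_i$ in at least one coordinate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ec}}

We may assume that $k$ is large, since a fixed Paley graph and a fixed $k$-e.c.\ tournament cover the remaining values.

\subsubsection*{The construction}
We now use Definition~\ref{def:array} with the admissible parameters
\[
c=2,\qquad d=4k,\qquad t=k,\qquad s=2k.
\]
Then $K^s\cong\F_2^{n'}$, where $n'=8gk^2$. As $|\Lambda_0|\le q^{4k-2}$, we can identify $\Lambda_0$ with a set $\Lambda\subseteq K$ whose elements lie in distinct cosets of $\F_Q$. The vertices are the points $(C,u)$ with $u\in B(n',k)$. Their number is
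\[
|\Lambda|\cdot|\Gamma|\cdot|B(n',k)|\le2^{3k/2+O(\log^2k)}\le|K|,
\]
so we can assign distinct elements $\tau_y\in K$ to the vertices $y$.

For vertices $x=(C,u)$ and $y=(C',v)$ of different classes, we define
\[
G(x,y)=\begin{cases}
\Tr\bigl(\sum_{i=0}^{k-1}u_{k+i}\tau_y^{\,i}\bigr)&\text{if the label of $C$ controls that of $C'$;}\\[2pt]
\Tr\bigl(\sum_{i=0}^{k-1}v_{k+i}\tau_x^{\,i}\bigr)&\text{if the label of $C'$ controls that of $C$;}\\[2pt]
S(x,y)&\text{otherwise,}
\end{cases}
\]
where $0^0=1$. This function is symmetric. In the graph, $x$ and $y$ are adjacent when $G(x,y)=1$, and there are no edges inside a class. In the tournament, $x$ beats $y$ when $G(x,y)=\varepsilon(C,C')$, with $\varepsilon$ and the arcs inside a class defined as in Section~\ref{sec:tour}. All the sets involved can be listed in time $2^{O(k)}$, so both objects are explicit.

\subsubsection*{The extension property}
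Let $T$ be a set of at most $k$ vertices. For both objects, it suffices to find a class $C$ disjoint from $T$ such that, for every $\psi:T\to\F_2$, some vertex $x$ of $C$ satisfies $G(x,y)=\psi(y)$ for all $y\in T$.

Suppose that $j$ classes contain at least four vertices of $T$, and that $m$ classes contain between one and three. Then $4j+m\le k$. By Proposition~\ref{prop:label}, there is a label $\lambda$ that controls the labels of the former classes and is not controlled by the labels of the latter. Let $C$ be the class with label $\lambda$ given by Proposition~\ref{prop:key}.

Let $T_1$ consist of the vertices of $T$ whose labels are controlled by $\lambda$, and let $T_2=T\setminus T_1$. Then $T_2$ has at most three vertices in each class. Moreover, $G(x,y)=S(x,y)$ for $x$ in $C$ and $y\in T_2$. We first solve the equations $G((C,u),y)=\psi(y)$ for $u\in K^{2k}$, in two steps.

\begin{enumerate}
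\item The equations for $y\in T_1$ involve only $u_k,\dots,u_{2k-1}$. The vectors $(1,\tau_y,\dots,\tau_y^{k-1})$, $y\in T_1$, are linearly independent by the Vandermonde determinant. By Lemma~\ref{lem:basic}, these equations have a solution, which we fix.
\item By \eqref{eq:S}, the equations for $y\in T_2$ now prescribe the values of the forms $\ell_{C,y}$, which involve only $u_0,\dots,u_{k-1}$. Suppose that these forms sum to zero over some $T'\subseteq T_2$. By Proposition~\ref{prop:key}, $T'$ has zero or two points in each class. Two such points would be equal by \eqref{eq:even}, so $T'$ is empty. The forms are therefore independent, and these equations also have a solution.
\end{enumerate}

The whole system consists of at most $k$ affine equations over $\F_2$, so its solutions form a nonempty affine subspace of codimension at most $k$. By Corollary~\ref{cor:block}, some solution $u$ lies in $B(n',k)$. Then $x=(C,u)$ is the required vertex.\qed

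\section{Evaluation of our constructions}\label{sec:eval}

\textsc{The table below compares} the orders of our objects with the earlier bounds.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
 & Property $S_k$ & $k$-e.c.\ graphs\\
\hline
Lower bound & $(k+2)2^{k-1}-1$ \cite{SS} & $2^k$\\
Random constructions & $O(k^22^k)$ \cite{Er} & $O(k^22^k)$\\
Paley constructions & $O(k^24^k)$ \cite{GS} & $O(k^24^k)$ \cite{BEH,BT}\\
This paper & $2^kk^{O(\log k)}$ & $2^{3k/2}k^{O(\log k)}$\\
\hline
\end{tabular}
\end{center}

For property $S_k$, the exponential rate is optimal. For $k$-e.c.\ graphs, the base falls from $4$ to $2\sqrt2$, which is still above the optimal base $2$. We do not improve the non-constructive bounds. We have also made no attempt to optimize the constants, and Paley tournaments and graphs remain smaller for small $k$.

\section{Future directions}\label{sec:future}

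\textsc{We end with} two questions suggested by the proofs.

\subsubsection*{The lower-order factor}
The only superpolynomial loss in Theorem~\ref{thm:main} comes from Corollary~\ref{cor:block}. The same proof turns any explicit set $B\subseteq\F_2^{2gk}$ that meets all affine subspaces of codimension $k$ into a tournament with property $S_k$ on $k^{O(1)}|B|$ vertices. Even so, the number of classes keeps this method away from the bound of Erd\H{o}s. It would be interesting to find an explicit tournament on $O(k^22^k)$ vertices.

\subsubsection*{Existentially closed graphs of optimal order}
The extra factor $2^{k/2}$ in Theorem~\ref{thm:ec} is the price of avoiding the dependences in Example~\ref{ex:four}. Suppose that $B$ also had no affine dependence among any $k$ of its points, in a space of dimension polynomial in $k$. Then Proposition~\ref{prop:key}, with $s$ and $q$ enlarged accordingly, would give a $k$-e.c.\ graph with no need for labels. We propose looking for an explicit set of this kind with $2^{(1+o(1))k}$ points.

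\begin{thebibliography}{99}\small
\bibitem{AGHP} N. Alon, O. Goldreich, J. H{\aa}stad and R. Peralta, Simple constructions of almost $k$-wise independent random variables, \emph{Random Structures Algorithms} 3 (1992), 289--304.
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{BEH} A. Blass, G. Exoo and F. Harary, Paley graphs satisfy all first-order adjacency axioms, \emph{J. Graph Theory} 5 (1981), 435--439.
\bibitem{BR} A. Blass and B. Rossman, Explicit graphs with extension properties, \emph{Bull. EATCS} 86 (2005), 166--175.
\bibitem{BT} B. Bollob\'as and A. Thomason, Graphs which contain all small graphs, \emph{European J. Combin.} 2 (1981), 13--15.
\bibitem{Bo} A. Bonato, The search for $n$-e.c.\ graphs, \emph{Contrib. Discrete Math.} 4 (2009), 40--53.
\bibitem{BGHT} M. Borowiecki, J. Grytczuk, M. Ha{\l}uszczak and Zs. Tuza, Sch\"utte's tournament problem and intersecting families of sets, \emph{Combin. Probab. Comput.} 12 (2003), 359--364.
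\bibitem{BBC} I. Byrne, J. Byrne and S. M. Cioab\u{a}, The VC-dimension of strongly regular graphs, arXiv:2609.10330, 2026.
\bibitem{CS} P. J. Cameron and D. Stark, A prolific construction of strongly regular graphs with the $n$-e.c.\ property, \emph{Electron. J. Combin.} 9 (2002), R31.
\bibitem{Ch} M. Cheraghchi, \emph{Applications of Derandomization Theory in Coding}, Ph.D. thesis, EPFL, 2010.
\bibitem{CDG} G. Cohen, D. Doron and N. Goldgraber, Algebraic-geometric Parvaresh--Vardy subspace designs and rank condensers, arXiv:2609.32834, 2026.
\bibitem{Er} P. Erd\H{o}s, On a problem in graph theory, \emph{Math. Gaz.} 47 (1963), 220--223.
\bibitem{GR} A. Gabizon and R. Raz, Deterministic extractors for affine sources over large fields, \emph{Combinatorica} 28 (2008), 415--440.
\bibitem{GS} R. L. Graham and J. H. Spencer, A constructive solution to a tournament problem, \emph{Canad. Math. Bull.} 14 (1971), 45--48.
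\bibitem{GRSZ} Z. Guo, R. Raj, C. Shangguan and Z. Zhang, Explicit rank extractors and subspace designs via function fields, with applications to strong blocking sets, arXiv:2604.13431, 2026.
\bibitem{GK} V. Guruswami and S. Kopparty, Explicit subspace designs, \emph{Combinatorica} 36 (2016), 161--185.
\bibitem{GuRu} V. Guruswami and A. Rudra, Explicit codes achieving list decoding capacity: error-correction with optimal redundancy, \emph{IEEE Trans. Inform. Theory} 54 (2008), 135--150.
\bibitem{GUV} V. Guruswami, C. Umans and S. Vadhan, Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes, \emph{J. ACM} 56 (2009), Article 20.
\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.
\bibitem{NSS} M. Naor, L. J. Schulman and A. Srinivasan, Splitters and near-optimal derandomization, \emph{Proc. 36th FOCS} (1995), 182--191.
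\bibitem{PV} F. Parvaresh and A. Vardy, Correcting errors beyond the Guruswami--Sudan radius in polynomial time, \emph{Proc. 46th FOCS} (2005), 285--294.
\bibitem{RMS} S. Raaphorst, L. Moura and B. Stevens, A construction for strength-3 covering arrays from linear feedback shift register sequences, \emph{Des. Codes Cryptogr.} 73 (2014), 949--968.
\bibitem{RRV} R. Raz, O. Reingold and S. Vadhan, Extracting all the randomness and reducing the error in Trevisan's extractors, \emph{J. Comput. System Sci.} 65 (2002), 97--128.
\bibitem{Sh} V. Shoup, New algorithms for finding irreducible polynomials over finite fields, \emph{Math. Comp.} 54 (1990), 435--447.
\bibitem{SS} E. Szekeres and G. Szekeres, On a problem of Sch\"utte and Erd\H{o}s, \emph{Math. Gaz.} 49 (1965), 290--293.
\bibitem{Ty} J. Tyszkiewicz, A simple construction for tournaments with every $k$ players beaten by a single player, \emph{Amer. Math. Monthly} 107 (2000), 53--54.
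\bibitem{Tz} G. Tzanakis, \emph{Covering Arrays from Maximal Sequences over Finite Fields}, Ph.D. thesis, Carleton University, 2017, arXiv:1708.07828.
\end{thebibliography}

\end{document}
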